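\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage[british]{babel}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[lite]{amsrefs}

\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\RKK}{\mathcal R\mathrm{KK}}
\newcommand*{\KE}{\mathrm{KE}}
\newcommand*{\E}{\mathrm{E}}
\newcommand*{\K}{\mathrm{K}}
\newcommand*{\DK}{\mathrm{DK}}
\newcommand*{\Cst}{\mathrm{C}^*}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Cl}{\mathrm{Cl}_1}
\newcommand*{\cl}{\operatorname{cl}}
\newcommand*{\op}{\mathrm{op}}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\hot}{\mathbin{\hat\otimes}}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\bb}{\mathfrak b}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Hilm}{\mathcal E}
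\newcommand*{\Bound}{\mathcal L}
\newcommand*{\Comp}{\mathcal K}
\newcommand*{\Null}{\mathcal I}
\newcommand*{\Pcomp}{\mathcal C}
\newcommand*{\Both}{{\mathcal C+\mathcal I}}
\newcommand*{\J}{\mathcal J}
\newcommand*{\Alg}{\mathcal A}
\newcommand*{\Toep}{\mathcal T}
\newcommand*{\DD}{\mathfrak D}
\newcommand*{\NN}{\mathfrak N}
\newcommand*{\QQ}{\mathfrak Q}
\newcommand*{\RR}{\mathfrak R}
\newcommand*{\FF}{\mathfrak F}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{KE-Theory over a Space and Its Comparison with KK-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We define Dumitra\c{s}cu's theory \(\KE^G\) with any
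  \(\sigma\)-compact \(G\)-space~\(Z\) in place of the half-line of
  parameters.  We show that it forms a six-term exact sequence with
  Kasparov's \(\KK^G\) and \(\RKK^G(Z)\).  For the half-line, this makes
  \(\KK^G\to\KE^G\) invertible.  These results hold if the first
  \(\Cst\)-algebra has density character below the bounding
  number~\(\bb\) and \(G\) is covered by fewer than~\(\bb\) compact sets.
  Both bounds are optimal.  At density~\(\bb\), even the factorisation of
  \(\KE\to\E\) through \(\KK\) fails.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Kasparov's bivariant \(\K\)-theory \cites{Kasparov:Operator_K,
Kasparov:Novikov} is built from relations that hold modulo compact
operators.  The \(\E\)-theory of Connes and Higson
\cites{Connes-Higson, Guentner-Higson-Trout} is built from relations
that hold in the limit as a parameter tends to infinity.
Dumitra\c{s}cu~\cite{Dumitrascu:KE} combines both ideas in a third
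theory.  It comes with natural maps
\[
\KK^G(A,B)\xrightarrow{\Theta}\KE^G(A,B)\xrightarrow{\Xi}\E^G(A,B),
\]
whose composite is the canonical one.  For second countable~\(G\) and
separable \(A\) and~\(B\), Meyer~\cite{Meyer:KE} factors~\(\Xi\) through
a left inverse of~\(\Theta\).  He expects~\(\Theta\) to be invertible and
leaves this open.

A cycle for \(\KE^G\) is a family of operators parametrised by
\(L\defeq[1,\infty)\).  We determine what such families classify when the
parameter runs through an arbitrary space, and how far the separability
assumptions may be relaxed.  Let~\(Z\) be a \(\sigma\)-compact, locally
compact \(G\)-space and let~\(D\) be a \(G\)-\(\Cont_0(Z)\)-algebra.
Dumitra\c{s}cu's axioms make sense for Hilbert \(D\)-modules if limits
are taken at infinity in~\(Z\).  They define groups \(\KE^G_Z(A,D)\) with
\[
\KE^G(A,B)=\KE^G_L(A,\Cont_0(L,B)).
\]
We compare these with \(\KK^G(A,D)\) and with Kasparov's representable
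groups
\[
\RKK^G_Z(A,D)\defeq\RKK^G(Z;\Cont_0(Z,A),D).
\]
All algebras are \(\Z/2\)-graded.  The groups of degree~\(1\) are
obtained by replacing~\(D\) with \(D\hot\Cl\), where \(\Cl\) is the first
complex Clifford algebra.

The \emph{bounding number}~\(\bb\) is the least cardinality of a family
of functions \(\N\to\N\) that no single function eventually dominates.
It is uncountable, and it equals~\(2^{\aleph_0}\) under Martin's Axiom
(see~\cite{Blass}).  We call the pair \((G,A)\) \emph{small} if the
locally compact group~\(G\) is a union of fewer than~\(\bb\) compact sets
and~\(A\) has a dense subset of cardinality less than~\(\bb\).  This
holds, in particular, if~\(G\) is \(\sigma\)-compact and~\(A\) is
separable.  Our main result is the following:

\begin{theorem}
  \label{the:exact}
  Let \((G,A)\) be small, let~\(Z\) be a \(\sigma\)-compact, locally
  compact \(G\)-space, and let~\(D\) be any \(G\)-\(\Cont_0(Z)\)-algebra.
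  There is an exact sequence, natural in \(A\) and~\(D\),
  \[
  \xymatrix{
    \KK^G_0(A,D)\ar[r]&\RKK^G_{Z,0}(A,D)\ar[r]&\KE^G_{Z,0}(A,D)\ar[d]\\
    \KE^G_{Z,1}(A,D)\ar[u]&\RKK^G_{Z,1}(A,D)\ar[l]&\KK^G_1(A,D).\ar[l]
  }
  \]
\end{theorem}

Thus \(\KE^G_Z\) measures the difference between Kasparov theory over~\(Z\)
with and without a support condition.  For \(Z=L\), the first of these
vanishes and the second is Kasparov theory over a point.  This gives:

\begin{theorem}
  \label{the:iso}
  If \((G,A)\) is small and~\(B\) is any \(G\)-\(\Cst\)-algebra, then
  Dumitra\c{s}cu's construction defines an isomorphism
  \(\Theta\colon\KK^G(A,B)\to\KE^G(A,B)\).
\end{theorem}

In the setting of~\cite{Meyer:KE}, the map constructed there is
therefore~\(\Theta^{-1}\).  It is natural to ask whether the comparison
holds with no size restriction at all.  It does not, and the restriction
above is the exact one.  The next theorem needs no axioms beyond ZFC.

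\begin{theorem}
  \label{the:sharp}
  There are the following trivially graded, unital \(\Cst\)-algebras of
  type~I.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item An algebra~\(A\) of density character~\(\bb\) with a
    \(^*\)-homomorphism \(j\colon c_0\to A\), such that
    \(j^*\KE(A,c_0)\) is not contained in \(j^*\KK(A,c_0)\) inside
    \(\KE(c_0,c_0)\cong\KK(c_0,c_0)\).
  \item An algebra~\(A\) of density character~\(\bb\) with a
    projection~\(p\), such that restriction to~\(\C p\) maps
    \(\KK(A,\C)\) onto~\(\Z\) and maps \(\KE(A,\C)\) to zero.
  \item A separable algebra~\(A\) with a projection~\(p\) and an action
    of a discrete group~\(G\) of cardinality~\(\bb\), such that forgetting
    the action and restricting to~\(\C p\) maps \(\KK^G(A,\C)\)
    onto~\(\Z\) and maps \(\KE^G(A,\C)\) to zero.
  \end{enumerate}
\end{theorem}

By (b) and~(c), \(\Theta\) has no natural extension beyond either bound.
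By~(a), Meyer's factorisation fails at density~\(\bb\), however
\(\E\)-theory and the two natural maps into it are extended to such
algebras.  Indeed, \(\KK(c_0,c_0)\cong\E(c_0,c_0)\), so the image of
\(\KE(A,c_0)\) in \(\E(A,c_0)\) cannot be contained in that of
\(\KK(A,c_0)\).

Besides~\cite{Meyer:KE}, the closest earlier work is that of Dadarlat,
Willett and Wu~\cite{Dadarlat-Willett-Wu}.  Following Qiao and
Roe~\cite{Qiao-Roe}, they describe non-equivariant \(\KK\)-theory of
separable algebras by uniformly continuous paths of operators that
asymptotically commute with one absorbing representation.  We borrow
their strategy of comparing two quotients of dual algebras and removing a
term by an Eilenberg swindle.  Their swindles use translations of the
half-line and a constant representation, neither of which is available
here.  For a group acting on itself and \(A=\C\),
Theorem~\ref{the:exact} is related to a theorem of Emerson and
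Meyer~\cite{Emerson-Meyer} (see Remark~\ref{rem:examples}).  Controlling
uncountably many operators by one fast growing function is a familiar
device in the study of corona algebras (see~\cite{Farah}).  For
non-separable algebras we keep Kasparov's original definition, with
countably generated modules; different extensions of \(\KK\) are studied
in \cites{Skandalis:K-nuclear, Choi}.

Section~\ref{sec:def} defines the groups and their dual algebras.
Section~\ref{sec:technical} proves a technical theorem for small pairs,
which relates the dual algebras to each other.  In
Section~\ref{sec:duality}, we compute all our groups through the
\(\K\)-theory of these algebras.  Theorems \ref{the:exact}
and~\ref{the:iso} follow in Section~\ref{sec:sequence}.
Section~\ref{sec:counter} contains the counterexamples.

\section{The definition of KE-theory over a space}
\label{sec:def}

Let \(G\) be a locally compact group and~\(Z\) a \(\sigma\)-compact,
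locally compact Hausdorff \(G\)-space.  Let \(A\) and~\(D\) be
\(\Cst\)-algebras with continuous actions of \(G\times\Z/2\), and let
\(\Cont_0(Z)\) act on~\(D\) non-degenerately and equivariantly by even
central multipliers.  Commutators and tensor products are graded.  We do
not assume smallness in this section.

A \emph{module} is a countably generated, \(G\times\Z/2\)-equivariant
Hilbert \(D\)-module~\(\Hilm\) with an equivariant \(^*\)-homomorphism
\(\varphi\colon A\to\Bound(\Hilm)\).  The algebra \(\Cont_0(Z)\) acts
on~\(\Hilm\) by central operators.  Fix a sequential approximate
unit~\((h_n)\) in it.  We use the closed, \(G\times\Z/2\)-invariant ideals
\begin{align*}
  \Pcomp(\Hilm)&\defeq\{x\in\Bound(\Hilm)\mid
  fx\in\Comp(\Hilm)\text{ for all }f\in\Cont_0(Z)\},\\
  \Null(\Hilm)&\defeq\{x\in\Bound(\Hilm)\mid\lim\norm{(1-h_n)x}=0\}.
\end{align*}
Their intersection is the ideal \(\Comp(\Hilm)\) of compact operators.
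We often drop~\(\Hilm\) from the notation.  For \(Z=L\), an
operator~\(x\) is in~\(\Null\) if and only if \(\norm{x_t}\to0\) for
\(t\to\infty\).

A \emph{\(\KE\)-cycle} is a module with an odd operator
\(F\in\Bound(\Hilm)\) such that, for all \(a\in A\) and \(g\in G\),
\begin{description}
\item[aKm1] \((F-F^*)\varphi(a)\in\Null\);
\item[aKm2] \([F,\varphi(a)]\in\Null\);
\item[aKm3] \(\varphi(a)(F^2-1)\varphi(a)^*\ge0\) modulo \(\Both\);
\item[aKm4] \((gF-F)\varphi(a)\in\Null\).
\end{description}
A \emph{homotopy} is a cycle with coefficients in \(\Cont([0,1],D)\).  Let
\(\KE^G_Z(A,D)\) be the set of cycles modulo the equivalence relation
generated by homotopy and unitary equivalence.  For \(Z=L\) and
\(D=\Cont_0(L,B)\), this is the definition of \(\KE^G(A,B)\) used
in~\cite{Meyer:KE}.

An operator~\(x\) is \emph{\(G\)-continuous} if \(g\mapsto gx\) is norm
continuous.  Fix \(c\in\Cont_c(G)\) with \(c\ge0\) and
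\(\int c(g)\,dg=1\).  For any \(x\in\Bound(\Hilm)\), the strong integral
\(x^\natural\defeq\int c(g)\,gx\,dg\) is \(G\)-continuous because
translation is continuous on \(L^1(G)\).

\begin{lemma}
  \label{lem:continuous}
  Requiring~\(F\) to be \(G\)-continuous in cycles and homotopies does
  not change \(\KE^G_Z(A,D)\).
\end{lemma}

\begin{proof}
  Let \((\Hilm,F)\) be a \(\KE\)-cycle.  The functions
  \(g\mapsto\norm{(1-h_n)(gF-F)\varphi(a)}\) are lower semicontinuous and
  uniformly bounded, and they tend to zero pointwise.  Dominated
  convergence gives \((F^\natural-F)\varphi(a)\in\Null\).  Since \(gF\)
  satisfies (aKm2), we get \(\varphi(a)(F^\natural-F)\in\Null\) in the
  same way.  So the linear path from \(F\) to~\(F^\natural\) is a
  homotopy.  It is \(G\)-continuous if~\(F\) is.  Averaging commutes with
  evaluating a homotopy at its end points, so the claim follows.
\end{proof}

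From now on, all cycles have \(G\)-continuous operators.  Let~\(\J\) stand
for one of \(\Comp\), \(\Pcomp\), \(\Null\) and \(\Both\).  A
\emph{\(\J\)-cycle} is a module with an odd, \(G\)-continuous
operator~\(F\) such that
\[
(F-F^*)\varphi(a),\quad [F,\varphi(a)],\quad (F^2-1)\varphi(a),\quad
(gF-F)\varphi(a)
\]
lie in \(\J(\Hilm)\) for all \(a\in A\), \(g\in G\).  We write
\(\KK_\J(A,D)\) for the set of homotopy classes of \(\J\)-cycles.  Then
\begin{equation}
  \label{eq:KK_RKK}
  \KK_\Comp(A,D)=\KK^G(A,D),\qquad \KK_\Pcomp(A,D)=\RKK^G_Z(A,D).
\end{equation}
The second equality is the definition in \cite{Kasparov:Novikov}*{2.19},
because the \(\Cont_0(Z)\)-linear representations of \(\Cont_0(Z,A)\)
on~\(\Hilm\) are exactly those of the form
\(f\otimes a\mapsto f\varphi(a)\).

A norm continuous path of cycles on a fixed module is a homotopy, called
an \emph{operator homotopy}.  A \emph{flip} on a module~\(\Hilm\) is a
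\(G\)-invariant, odd, self-adjoint unitary that graded-commutes with
\(\varphi(A)\).  It is a \(\J\)-cycle for each~\(\J\), and it is
null-homotopic through \(\Cont_0([0,1),\Hilm)\).  A module is
\emph{balanced} if it has a flip.  Let \(\hat\Hils\) be the separable
graded Hilbert space with infinite-dimensional even and odd parts.  The
module \(\hat\Hilm\defeq\Hilm\hot\hat\Hils\) is always balanced, and
\(\Hilm'\oplus\hat\Hilm\cong\hat\Hilm\) for each direct
summand~\(\Hilm'\) of~\(\Hilm\).

\begin{lemma}
  \label{lem:groups}
  Each \(\J\)-cycle is a direct summand of one that is operator homotopic
  to a flip.  Hence \(\KK_\J(A,D)\) is an abelian group under direct sum.
  Moreover, \(\KK_\Null(A,D)=0\).
\end{lemma}

\begin{proof}
  Let~\(\sigma\) exchange the even and the odd basis vector
  of~\(\C^{1|1}\).  The cycle \((\Hilm\hot\C^{1|1},F\hot1)\) contains
  \((\Hilm,F)\) as a direct summand.  The path
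  \(\cos(r)F\hot1+\sin(r)1\hot\sigma\) joins it to a flip.  If
  \((\Hilm,F)\) is an \(\Null\)-cycle, then so is the sum of countably many
  copies of it.  This sum absorbs \((\Hilm,F)\), whose class is therefore
  zero.
\end{proof}

We attach to a module the graded \(\Cst\)-algebras
\begin{align*}
  \NN_\J&\defeq\{x\in\Bound(\Hilm)\text{ \(G\)-continuous}\mid
  x\varphi(A),\ \varphi(A)x\subseteq\J\},\\
  \DD_\J&\defeq\{x\in\Bound(\Hilm)\text{ \(G\)-continuous}\mid
  [x,\varphi(A)]\subseteq\J,\ gx-x\in\NN_\J\text{ for all }g\in G\}.
\end{align*}
The first is an ideal in the second.  The quotient
\(\QQ_\J=\QQ_\J(\Hilm)\) is the \emph{dual algebra} for~\(\J\).  An odd,
self-adjoint unitary is called a \emph{symmetry}.

\begin{lemma}
  \label{lem:cycles}
  Let \(F\in\Bound(\Hilm)\) be odd and \(G\)-continuous.  It is a
  \(\J\)-cycle if and only if \(F\in\DD_\J\) and its image in~\(\QQ_\J\) is
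  a symmetry.  It is a \(\KE\)-cycle if and only if \(F\in\DD_\Null\), its
  image in~\(\QQ_\Null\) is self-adjoint, and its image~\(\dot F\)
  in~\(\QQ_\Both\) satisfies \(\dot F^2\ge1\).
\end{lemma}

\begin{proof}
  If~\(F\) graded-commutes with \(\varphi(A)\) modulo~\(\J\), then so do
  \(F^*\), \(F^2\) and~\(gF\).  Hence the one-sided conditions for cycles
  are equivalent to two-sided ones.  This settles everything except
  (aKm3), for which we follow~\cite{Meyer:KE}.  We may assume \(F=F^*\).
  The even operator \(y\defeq F^2-1\) commutes with \(\varphi(A)\)
  modulo~\(\Null\).  So the negative part of \(\varphi(a)y\varphi(a)^*\)
  modulo \(\Both\) is \(y_-\varphi(aa^*)\).  This vanishes for all~\(a\) if
  and only if \(y_-\in\NN_\Both\).
\end{proof}

The odd lifts of a symmetry in~\(\QQ_\J\) form a non-empty convex set,
and continuous paths lift along surjective \(^*\)-homomorphisms.  Hence a
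path of symmetries lifts to an operator homotopy with prescribed end
points.

\section{Relating the dual algebras for small pairs}
\label{sec:technical}

Until the end of Section~\ref{sec:sequence}, the pair \((G,A)\) is small.
We fix fewer than~\(\bb\) compact subsets \(K\subseteq G\) whose interiors
cover~\(G\).  A subset of a Banach space is called \emph{small} if it has
a dense subset of cardinality less than~\(\bb\).  For instance,
\(\varphi(A)\) is small, and so is the orbit of a \(G\)-continuous
operator.  We use~\(\bb\) through the following immediate consequence of
its definition.

\begin{itemize}
\item[(\(*\))] Let \(\delta_n>0\).  Consider fewer than~\(\bb\) double
  sequences \(\epsilon(n,m)\), each with \(\lim_m\epsilon(n,m)=0\) for
  all~\(n\).  There is a strictly increasing sequence~\((m_n)\) such that
  each of them satisfies \(\sup_{m\ge m_n}\epsilon(n,m)\le\delta_n\) for
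  all but finitely many~\(n\).
\end{itemize}

Let \(\Alg\subseteq\Bound(\Hilm)\) be a \(\sigma\)-unital,
\(G\times\Z/2\)-invariant \(\Cst\)-subalgebra of \(G\)-continuous
operators.  Let \(X\subseteq\Bound(\Hilm)\) be a small set of homogeneous
operators with \([X,\Alg]\subseteq\Alg\).

\begin{lemma}
  \label{lem:quasicentral}
  The algebra~\(\Alg\) has an increasing sequential approximate
  unit~\((u_n)\) of even positive contractions such that
  \(\norm{[u_n,x]}\to0\) for all \(x\in X\) and \(\norm{gu_n-u_n}\to0\)
  uniformly on compact subsets of~\(G\).
\end{lemma}

\begin{proof}
  We may assume \(\abs X<\bb\).  Choose an increasing sequential
  approximate unit~\((e_n)\) of even positive contractions.  For
  \(x\in X\), put \(b_n\defeq[e_n,x]\in\Alg\).  Then
  \(bb_n=[be_n,x]-[b,x]e_n\to0\) for all \(b\in\Alg\).  For each of our
  compact sets~\(K\), let \(b_n\in\Cont(K,\Alg)\) be the function
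  \(g\mapsto ge_n-e_n\).  Again \(bb_n\to0\) for all
  \(b\in\Cont(K,\Alg)\), because approximate units converge uniformly on
  compact sets.

  We now have fewer than~\(\bb\) bounded sequences~\((b_n)\) with
  \(\lim_m\norm{b_n^*b_m}=0\) for all~\(n\).  Apply~(\(*\)) with
  \(\delta_n=2^{-n}\), and put \(n_1\defeq1\),
  \(n_{j+1}\defeq\max(m_{n_j},n_j+1)\).  For each of our sequences there
  is~\(j_0\) with \(\norm{b_{n_j}^*b_{n_k}}\le2^{-j}\) for
  \(k>j\ge j_0\).  The \(\Cst\)-identity gives
  \[
  \Bigl\lVert\sum_{j=j_0}^Nb_{n_j}\Bigr\rVert^2
  \le N\bigl(\sup\nolimits_n\norm{b_n}^2+2\bigr).
  \]
  Thus the means of \((b_{n_j})\) tend to zero, and
  \(u_N\defeq N^{-1}\sum_{j=1}^Ne_{n_j}\) will do.
\end{proof}

The following extends Kasparov's Technical Theorem
\cite{Kasparov:Novikov}*{Theorem 1.5}.  We adapt Higson's
proof~\cite{Higson:Technical}.

\begin{proposition}
  \label{pro:technical}
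  Let \(Y\subseteq X\) satisfy \(\Alg Y\subseteq\Comp\).  There is an
  even, \(G\)-continuous \(M\in\Bound(\Hilm)\) with \(0\le M\le1\) such
  that \(M\Alg\), \((1-M)Y\) and \([M,X]\) are contained in~\(\Comp\) and
  \(gM-M\in\Comp\) for all \(g\in G\).
\end{proposition}

\begin{proof}
  We may assume that~\(X\) consists of fewer than~\(\bb\) contractions and
  contains an even, strictly positive element~\(h\) of~\(\Alg\).  In this
  proof, \emph{eventually} means for all but finitely many~\(n\), where
  the exceptions may depend on \(x\in X\), \(y\in Y\) and~\(K\).  Choose
  \((u_n)\) by Lemma~\ref{lem:quasicentral}.  By~(\(*\)), we may pass to a
  subsequence such that, eventually,
  \[
  \norm{(1-u_n)h},\quad\norm{[u_n,x]},\quad
  \sup_{g\in K}\norm{gu_n-u_n}\quad\le\quad2^{-n}.
  \]
  Polynomial approximation of the square root gives \(\delta_n>0\) such
  that, for even positive contractions \(w,w'\) and contractions~\(x\),
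  \(\norm{[w,x]}\le2\delta_n\) implies \(\norm{[w^{1/2},x]}\le2^{-n}\), and
  \(\norm{w-w'}\le2\delta_n\) implies
  \(\norm{w^{1/2}-w'^{1/2}}\le2^{-n}\).

  Apply Lemma~\ref{lem:quasicentral} to the \(\sigma\)-unital
  algebra~\(\Comp\) to get an approximate unit~\((v_m)\).  Since \(u_ny\)
  is compact, (\(*\))~gives \((m_n)\) such that eventually, for all
  \(m\ge m_n\),
  \[
  \norm{[v_m,x]}\le\delta_n,\qquad
  \sup_{g\in K}\norm{gv_m-v_m}\le\delta_n,\qquad
  \norm{(1-v_m)^{1/2}u_ny}\le2^{-n}.
  \]
  Put \(d_0\defeq v_{m_1}^{1/2}\), \(u_0\defeq0\), and
  \(d_n\defeq(v_{m_{n+1}}-v_{m_n})^{1/2}\) for \(n\ge1\).  Then
  \(\sum d_n^2=1\) strictly.  Eventually, \(\norm{[d_n,x]}\),
  \(\sup_{g\in K}\norm{gd_n-d_n}\) and \(\norm{d_nu_ny}\) are at
  most~\(2^{-n}\); the last bound uses \(d_n^2\le1-v_{m_n}\).

  Let \(M\) be the strict sum \(\sum d_n(1-u_n)d_n\), so that
  \(1-M=\sum d_nu_nd_n\).  The series
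  \begin{align*}
    Mh&=\sum d_n(1-u_n)\bigl(hd_n+[d_n,h]\bigr),&
    [M,x]&=-\sum[d_nu_nd_n,x],\\
    (1-M)y&=\sum d_nu_n\bigl(yd_n+[d_n,y]\bigr),&
    M-gM&=\sum\bigl(g(d_nu_nd_n)-d_nu_nd_n\bigr)
  \end{align*}
  have compact terms and converge in norm.  The last one converges
  uniformly on each~\(K\), so~\(M\) is \(G\)-continuous.  Finally,
  \(h\Alg\) is dense in~\(\Alg\).
\end{proof}

The inclusions among our four ideals induce \(^*\)-homomorphisms between
the dual algebras.

\begin{proposition}
  \label{pro:extensions}
  For each module, there is a commuting diagram with exact rows
  \begin{equation}
    \label{eq:extensions}
    \begin{gathered}
      \xymatrix{
        0\ar[r]&\RR\ar[r]\ar@{=}[d]&\QQ_\Comp\ar[r]\ar[d]&
        \QQ_\Pcomp\ar[r]\ar[d]&0\\
        0\ar[r]&\RR\ar[r]&\QQ_\Null\ar[r]&\QQ_\Both\ar[r]&0,
      }
    \end{gathered}
  \end{equation}
  where \(\RR\defeq(\DD_\Null\cap\NN_\Pcomp)/\NN_\Comp\).
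\end{proposition}

\begin{proof}
  Let \(\Pcomp_c\subseteq\NN_\Pcomp\) consist of the \(G\)-continuous
  elements of~\(\Pcomp\).  We claim that
  \begin{equation}
    \label{eq:split}
    \DD_\Both=\DD_\Null+\Pcomp_c,\qquad\NN_\Both=\NN_\Null+\Pcomp_c.
  \end{equation}
  Let \(x\in\DD_\Both\) be homogeneous.  The operators
  \([x,\varphi(a)]\), \((gx-x)\varphi(a)\) and \(\varphi(a)(gx-x)\) form a
  small subset~\(W\) of \(\Both\).  If \(x\in\NN_\Both\), we also include
  \(x\varphi(a)\) and \(\varphi(a)x\) in~\(W\).  Take a dense subset
  of~\(W\) of cardinality less than~\(\bb\), and write each of its members
  as \(y+i\) with \(y\in\Pcomp\), \(i\in\Null\).  Let~\(Y\) consist of the
  homogeneous parts of these~\(y\), and let~\(X\) consist of~\(Y\) and the
  homogeneous elements of \(\varphi(A)\).

  Proposition~\ref{pro:technical} applies to
  \(\Alg\defeq\Cont_0(Z)\cdot1+\Comp\).  It gives \(M\in\Pcomp_c\) with
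  \((1-M)W\subseteq\Null\) that is \(G\)-invariant and commutes with
  \(\varphi(A)\) modulo~\(\Comp\).  Hence \((1-M)x\in\DD_\Null\), and
  \((1-M)x\in\NN_\Null\) if \(x\in\NN_\Both\).  Since \(Mx\in\Pcomp_c\), this
  proves~\eqref{eq:split}; the reverse inclusions are clear.

  By~\eqref{eq:split}, \(\QQ_\Null\to\QQ_\Both\) is surjective.  Notice that
  \(\DD_\Comp=\DD_\Pcomp\cap\DD_\Null\) and
  \(\NN_\Comp=\NN_\Pcomp\cap\NN_\Null\).  If \(x\in\DD_\Pcomp\) is written as
  \(x'+k\) with \(x'\in\DD_\Null\) and \(k\in\Pcomp_c\), then
  \(x'\in\DD_\Comp\).  So \(\QQ_\Comp\to\QQ_\Pcomp\) is surjective.  Its
  kernel is~\(\RR\), which maps injectively into the kernel
  \((\DD_\Null\cap\NN_\Both)/\NN_\Null\) in the lower row.  If
  \(x\in\DD_\Null\cap\NN_\Both\) is written as \(x'+k\) with
  \(x'\in\NN_\Null\) and \(k\in\Pcomp_c\), then
  \(k\in\DD_\Null\cap\NN_\Pcomp\).  So the two kernels agree.
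\end{proof}

\begin{proposition}
  \label{pro:sign}
  Sending a \(\KE\)-cycle~\(F\) to the symmetry
  \(\dot F\abs{\dot F}^{-1}\in\QQ_\Both\) gives an isomorphism
  \(\KE^G_Z(A,D)\cong\KK_\Both(A,D)\).
\end{proposition}

\begin{proof}
  The construction is compatible with direct sums and with evaluation of
  homotopies, so the map is well defined and additive.  A symmetry
  \(x\in\QQ_\Both\) lifts to an odd, self-adjoint element
  of~\(\DD_\Null\) by Proposition~\ref{pro:extensions}.  This is a
  \(\KE\)-cycle by Lemma~\ref{lem:cycles}, so the map is surjective.  The
  \(\KE\)-cycles on a given module with sign~\(x\) are characterised by
  \(x\dot F=\dot Fx\ge1\).  They form a convex set, so they are all
  homotopic.  Lifting homotopies of \((\Both)\)-cycles to \(\KE\)-cycles
  now shows injectivity.
\end{proof}

\section{Computing the groups from the dual algebras}
\label{sec:duality}

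We use van Daele's \(\K\)-theory \(\DK\) for graded \(\Cst\)-algebras
\cites{vanDaele:I, vanDaele:II}, which needs no countability assumptions.
We recall the properties that we require.  It is a homotopy invariant
functor to abelian groups, and the two corner embeddings
\(Q\to M_2(Q)\) induce the same isomorphism.  Put \(\DK_0\defeq\DK\) and
\(\DK_1(Q)\defeq\DK(Q\hot\Cl)\).  Any extension of graded
\(\Cst\)-algebras gives a natural six-term exact sequence for \(\DK_*\).
If~\(Q\) contains a symmetry, then the homotopy classes of symmetries in
the algebras \(M_n(Q)\) form a semigroup under~\(\oplus\).  In its
Grothendieck group, \(\DK(Q)\) is the subgroup of differences \([x]-[y]\)
with \(x\) and~\(y\) of the same size (see~\cite{Roe} and
\cite{Bourne-Kellendonk-Rennie}*{Section 2.1}).

For balanced modules, write \(\Hilm\le\Hilm'\) if
\(\Hilm'\cong\Hilm\oplus\Hilm''\) with~\(\Hilm''\) balanced.  This makes the
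isomorphism classes of balanced modules a directed set.  The
inclusion~\(V\) of~\(\Hilm\) in~\(\Hilm'\) induces a morphism
\(x\mapsto VxV^*\) between the diagrams~\eqref{eq:extensions}.  Its effect
on \(\DK_*\) does not depend on~\(V\): for a second inclusion~\(V'\), the
isometries \((\cos(r)V,\sin(r)V')\colon\Hilm\to\Hilm'\oplus\Hilm'\) give a
homotopy.  So we may define
\[
H_\J(D)\defeq\varinjlim_\Hilm\DK(\QQ_\J(\Hilm)).
\]
The transition map factors through
\(\QQ_\J(\Hilm)\oplus\QQ_\J(\Hilm'')\).  Hence it sends \([x]-[y]\) to
\([x\oplus w]-[y\oplus w]\) for any symmetry~\(w\) of the same size over
\(\QQ_\J(\Hilm'')\).  Since \(M_n(\QQ_\J(\Hilm))=\QQ_\J(\Hilm^n)\), each
element of \(H_\J(D)\) is a difference of two symmetries in a single dual
algebra.  Lifting symmetries to cycles defines a homomorphism
\[
\rho\colon H_\J(D)\to\KK_\J(A,D),\qquad
[x]-[y]\mapsto[\Hilm,x]-[\Hilm,y].
\]

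We construct its inverse.  Two flips \(e,e'\) on the same module satisfy
\([e]-[e']=0\) in \(H_\J(D)\), because this element is absorbed by the
difference of the flips \(e^{\oplus\infty}\) and~\(e'^{\oplus\infty}\).
Given a \(\J\)-cycle \((\Hilm,F)\), choose a module~\(\Hilm'\) with a
flip~\(e'\) such that \(\Hilm\oplus\Hilm'\) has a flip~\(e\); we may take
\(\Hilm'=\hat\Hilm\).  Put
\[
\cl(\Hilm,F)\defeq[F\oplus e']-[e]\in H_\J(D).
\]
We have just seen that this does not depend on~\(e\).  Comparing two
choices of \((\Hilm',e')\) with their direct sum shows that it does not
depend on \((\Hilm',e')\) either.  The map \(\cl\) is additive, vanishes on
flips, and is invariant under unitary equivalence and operator homotopy.
Its values generate \(H_\J(D)\), and \(\rho(\cl(\Hilm,F))=[\Hilm,F]\).

\begin{proposition}
  \label{pro:duality}
  The map~\(\rho\) is an isomorphism for each of the four ideals~\(\J\).
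\end{proposition}

\begin{proof}
  Let \((\Hilm,F)\) be a \(\J\)-cycle with coefficients in
  \(\Cont([0,1],D)\).  It remains to show that
  \(\cl(\Hilm_0,F_0)=\cl(\Hilm_1,F_1)\).  We may assume \(F=F^*\).  We adapt
  Kasparov's proof of homotopy invariance
  \cite{Kasparov:Operator_K}*{\S6}, using connections as
  in~\cite{Skandalis:Remarks}.

  In \(\KK(\Cont[0,1],\C)\), the evaluations at \(0\) and~\(1\) become
  operator homotopic after adding degenerate cycles (see
  \cite{Blackadar}*{Theorem 18.5.3}).  We compress such an operator
  homotopy by the image of \(1\in\Cont[0,1]\) and take self-adjoint parts.
  This gives a separable graded Hilbert space~\(\Hils\), a unital, even
  representation~\(\pi\) of \(\Cont[0,1]\) on it, and a norm continuous
  path \((T_r)_{r\in[0,1]}\) of odd, self-adjoint operators such that
  \begin{itemize}
  \item \(T_r^2-1\) and \([T_r,\pi(f)]\) are compact for all \(r\) and~\(f\);
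  \item for \(i=0,1\), \(T_i\) commutes with~\(\pi\), and \(q_i\defeq1-T_i^2\)
    is the projection onto an even line on which \(\pi(f)\) acts
    by~\(f(i)\).
  \end{itemize}
  Let \(G\) act trivially on~\(\Hils\), and put
  \(\Hilm_\pi\defeq\Hilm\hot_{\Cont([0,1],D)}(D\hot\Hils)\).  Write \(x_\pi\)
  for \(x\hot1\) if \(x\in\Bound(\Hilm)\), and let~\(A\) act by
  \(\varphi(a)_\pi\).  For \(\xi\in\Hilm\), let
  \(C_\xi\colon D\hot\Hils\to\Hilm_\pi\) be the operator
  \(\zeta\mapsto\xi\hot\zeta\).  Factoring \(\xi=\xi'b\) with
  \(b\in\Cont([0,1],D)\) shows that \(C_\xi(1\hot k)\) is compact for
  \(k\in\Comp(\Hils)\).  The ranges of countably many such operators span a
  dense subspace, so \(\Hilm_\pi\) is countably generated.  Below,
  \(\equiv\)~means equality modulo compact operators.

  A \emph{\(T_r\)-connection} is an odd, self-adjoint
  \(S\in\Bound(\Hilm_\pi)\) with
  \(SC_\xi\equiv(-1)^{\abs\xi}C_\xi(1\hot T_r)\) for all
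  homogeneous~\(\xi\).  Embed~\(\Hilm\) non-equivariantly as a summand of
  \(\hat\Hils\hot\Cont([0,1],D)\) and compress \(1\hot1\hot T_r\).  This
  gives a norm continuous path of \(T_r\)-connections~\(S_r\) (see
  \cite{Skandalis:Remarks}*{Proposition 9}).  If~\(S\) is a connection,
  then so are \(gS\) and~\(S^\natural\), because \(gC_\xi=C_{g\xi}\) and
  \(g\mapsto g\xi\) is continuous.  So we may assume that~\(S_r\) is
  \(G\)-continuous.  For \(i=0,1\), the operator \(1\hot1\hot T_i\) is well
  defined on~\(\Hilm_\pi\).  It is a \(G\)-invariant \(T_i\)-connection and
  graded-commutes with all~\(x_\pi\).  Adding an affine function of~\(r\),
  we arrange that \(S_i=1\hot1\hot T_i\) for \(i=0,1\).

  Let \(\Alg\defeq\Comp(\Hilm)_\pi+\Comp(\Hilm_\pi)\).  The operators
  \(C_\xi C_\eta^*\) span a dense subspace of \(\Comp(\Hilm)_\pi\).  So the
  connection property gives \([S_r,\Alg]\equiv0\).  Let~\(Y\) be the small
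  set of all operators
  \[
  S_r^2-1,\qquad gS_r-S_r,\qquad[S_r,F_\pi],\qquad[S_r,\varphi(a)_\pi],
  \]
  with~\(a\) homogeneous.  Then \(Y\Alg\equiv0\equiv\Alg Y\).  For the first
  two types, this holds because they are self-adjoint and their products
  with~\(C_\xi\) are compact.  For the others, it follows from the Leibniz
  rule applied to \([S_r,(xk)_\pi]\equiv0\equiv[S_r,(kx)_\pi]\) for
  \(k\in\Comp(\Hilm)\).  Let~\(X\) consist of \(Y\), \(F_\pi\), all~\(S_r\),
  and all homogeneous \(\varphi(a)_\pi\).  Choose~\(M\) by
  Proposition~\ref{pro:technical}, and put \(N\defeq1-M\) and
  \[
  P_r\defeq M^{1/2}F_\pi+N^{1/2}S_r.
  \]
  This is odd and \(G\)-continuous.  It satisfies \(P_r^*\equiv P_r\) and
  \begin{gather*}
    P_r^2-1\equiv M(F^2-1)_\pi,\qquad
    gP_r-P_r\equiv M^{1/2}(gF-F)_\pi,\\
    [P_r,\varphi(a)_\pi]\equiv M^{1/2}[F,\varphi(a)]_\pi.
  \end{gather*}
  We have \(M^{1/2}\J(\Hilm)_\pi\subseteq\J(\Hilm_\pi)\).  For
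  \(\J=\Comp\), this is the choice of~\(M\).  The case \(\J=\Pcomp\) follows
  because \(\Cont_0(Z)\) is central, and the case \(\J=\Null\) is clear.
  Thus \((\Hilm_\pi,P_r)\) is an operator homotopy of \(\J\)-cycles, and
  \(\cl(\Hilm_\pi,P_0)=\cl(\Hilm_\pi,P_1)\).

  Fix \(i\in\{0,1\}\).  The projection \(q\defeq1-S_i^2\) is \(G\)-invariant
  and commutes with all~\(x_\pi\).  Its range is~\(\Hilm_i\), and~\(S_i\)
  restricts to a flip on the complement.  Hence
  \(P'\defeq qF_\pi+S_i\) is a \(\J\)-cycle with
  \(\cl(\Hilm_\pi,P')=\cl(\Hilm_i,F_i)\).  Furthermore,
  \[
  P_iP'+P'P_i\equiv2M^{1/2}qF_\pi^2+2N^{1/2}(1-q),
  \]
  which is positive modulo compact operators.  So the images \(x,y\) of
  \(P_i,P'\) in~\(\QQ_\J\) satisfy \(((1-s)x+sy)^2\ge1/2\) for
  \(s\in[0,1]\).  Taking signs gives a path of symmetries from \(x\)
  to~\(y\).  Therefore \(\cl(\Hilm_\pi,P_i)=\cl(\Hilm_i,F_i)\).
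\end{proof}

\begin{lemma}
  \label{lem:odd}
  There is a natural isomorphism
  \(\varinjlim_\Hilm\DK_1(\QQ_\J(\Hilm))\cong\KK_\J(A,D\hot\Cl)\).
\end{lemma}

\begin{proof}
  We have \(\Bound(\Hilm\hot\Cl)=\Bound(\Hilm)\hot\Cl\), and all conditions
  may be checked on the two coefficients.  So
  \(\QQ_\J(\Hilm)\hot\Cl=\QQ_\J(\Hilm\hot\Cl)\).  By
  Proposition~\ref{pro:duality}, it suffices to show that the modules
  \(\Hilm\hot\Cl\) are cofinal among the balanced modules over
  \(D\hot\Cl\).

  Let the odd generator~\(\epsilon\) of~\(\Cl\) act on~\(\C^{1|1}\) by
  exchanging the basis vectors \(\eta_0\) and~\(\eta_1\).  The even vector
  \(v\defeq2^{-1/2}(\eta_0\hot1+\eta_1\hot\epsilon)\) in the
  \(\Cl\)-bimodule \(\C^{1|1}\hot\Cl\) satisfies \(\langle v,v\rangle=1\) and
  \(\epsilon v=v\epsilon\).  It generates a direct summand isomorphic to the
  identity bimodule.  Given~\(\Hilm'\) over \(D\hot\Cl\), put
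  \(\Hilm\defeq\Hilm'\hot_{D\hot\Cl}(D\hot\C^{1|1})\).  Then~\(\Hilm'\) is a
  direct summand of \(\Hilm\hot\Cl\), and so
  \(\Hilm'\le\hat\Hilm\hot\Cl\).
\end{proof}

\section{Constructing the exact sequence}
\label{sec:sequence}

\begin{proof}[Proof of Theorem~\textup{\ref{the:exact}}]
  Apply \(\DK_*\) to~\eqref{eq:extensions} and pass to the direct limit
  over balanced modules, which preserves exactness.  Put
  \(R_*\defeq\varinjlim\DK_*(\RR(\Hilm))\).  By
  Proposition~\ref{pro:duality} and Lemma~\ref{lem:odd}, we get a
  commuting diagram with exact, periodic rows
  \[
  \xymatrix{
    R_*\ar[r]\ar@{=}[d]&\KK_{\Comp,*}\ar[r]\ar[d]&
    \KK_{\Pcomp,*}\ar[r]^-{\partial}\ar[d]^{\theta}&
    R_{*+1}\ar[r]\ar@{=}[d]&\KK_{\Comp,*+1}\ar[d]\\
    R_*\ar[r]&\KK_{\Null,*}\ar[r]&\KK_{\Both,*}\ar[r]^-{\partial'}&
    R_{*+1}\ar[r]&\KK_{\Null,*+1},
  }
  \]
  where we have omitted the arguments \((A,D)\).  The groups
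  \(\KK_{\Null,*}\) vanish by Lemma~\ref{lem:groups}.  So~\(\partial'\) is
  invertible, and we may replace \(\partial\) by~\(\theta\) and \(R_{*+1}\)
  by \(\KK_{\Both,*}\) in the top row.  Equation~\eqref{eq:KK_RKK} and
  Proposition~\ref{pro:sign} turn this row into the asserted sequence.
  Equivariant \(^*\)-homomorphisms \(A'\to A\) and equivariant,
  \(\Cont_0(Z)\)-linear ones \(D\to D'\) induce morphisms of the
  diagrams~\eqref{eq:extensions}.  This gives naturality.
\end{proof}

The map \(\theta\colon\RKK^G_Z(A,D)\to\KE^G_Z(A,D)\) is explicit.  By
Proposition~\ref{pro:sign}, it sends \((\Hilm,F)\) to any \(\KE\)-cycle
\((\Hilm,F')\) with \(F'-F\in\Pcomp(\Hilm)\).

\begin{proposition}
  \label{pro:cylinder}
  Let~\(D\) be a \(G\)-\(\Cont_0(Z)\)-algebra.  Forming constant families
  over~\(L\) and applying~\(\theta\) gives an isomorphism
  \[
  \RKK^G_Z(A,D)\cong\KE^G_{L\times Z}(A,\Cont_0(L,D)).
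  \]
\end{proposition}

\begin{proof}
  The \(G\)-\(\Cst\)-algebra \(\Cont_0(L,D)\) is equivariantly
  contractible, so the groups \(\KK^G_*(A,\Cont_0(L,D))\) vanish.  By
  Theorem~\ref{the:exact} for \(L\times Z\), the map~\(\theta\) is
  invertible.  It remains to see that constant families give an
  isomorphism \(\RKK^G_Z(A,D)\to\RKK^G_{L\times Z}(A,\Cont_0(L,D))\).
  Evaluation at \(1\in L\) is a left inverse.  Pull a \(\Pcomp\)-cycle over
  \(L\times Z\) back along
  \[
  \mu\colon L\times Z\times[0,1]\to L\times Z,\qquad
  (t,z,s)\mapsto(1+s(t-1),z).
  \]
  Given \(f\in\Cont_c(L\times Z)\), choose \(f'\in\Cont_c(L\times Z)\) equal
  to~\(1\) on \(\mu(\operatorname{supp}f\times[0,1])\).  For
  \(x\in\Pcomp\), the operator \(f\cdot\mu^*(x)=f\cdot\mu^*(f'x)\) is
  compact.  So the pull-back is a homotopy of \(\Pcomp\)-cycles.  It joins
  the given cycle to a constant family.
\end{proof}

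\begin{proof}[Proof of Theorem~\textup{\ref{the:iso}}]
  Take a point for~\(Z\) in Proposition~\ref{pro:cylinder}.
  Dumitra\c{s}cu's map~\(\Theta\) forms the constant family of a Kasparov
  cycle \((\Hilm,F)\) and cuts~\(F\) down by a quasi-central,
  quasi-invariant approximate unit \((u_t)_{t\in L}\) of \(\Comp(\Hilm)\).
  For small \((G,A)\), such an approximate unit exists by
  Lemma~\ref{lem:quasicentral} and linear interpolation.  The cut-down
  changes the constant operator~\(F\) by an element of~\(\Pcomp\).
  So~\(\Theta\) is the isomorphism in Proposition~\ref{pro:cylinder}.
\end{proof}

The proof also shows that homotopies which vary the module are not needed.

\begin{proposition}
  Two \(G\)-continuous \(\KE\)-cycles with the same class in
  \(\KE^G_Z(A,D)\) become operator homotopic, up to unitary equivalence,
  after adding flips.
\end{proposition}

\begin{proof}
  Adding flips, we may put both cycles on one balanced module.  Their
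  signs \(x,y\) satisfy \([x]-[y]=0\) in \(H_\Both(D)\) by Propositions
  \ref{pro:sign} and~\ref{pro:duality}.  Hence \(x\oplus w\) and
  \(y\oplus w\) are homotopic symmetries for some symmetry~\(w\) on another
  module.  By Lemma~\ref{lem:groups}, we may enlarge~\(w\) and replace it by
  a flip.  Lift the path to odd, self-adjoint elements of~\(\DD_\Null\),
  and join its end points linearly to the given cycles as in the proof of
  Proposition~\ref{pro:sign}.
\end{proof}

\begin{remark}
  \label{rem:examples}
  All three terms in Theorem~\ref{the:exact} matter in general.  For
  trivial~\(G\), \(Z=\N\) and \(D=\bigoplus B_n\), the representable groups
  are \(\prod\KK_*(A,B_n)\).  So the discrete version of \(\KE\)-theory is
  an extension of the kernel of
  \(\KK_1(A,\bigoplus B_n)\to\prod\KK_1(A,B_n)\) by the cokernel of the same
  map in degree~\(0\).  For \(A=B_n=\C\), it is
  \(\prod\Z/\bigoplus\Z\).

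  Now let a countable group~\(G\) act on \(Z=G\), and take \(A=\C\),
  \(D=\Cont_0(G)\).  For \(\Hilm=\Cont_0(G,\hat\Hils)\) with
  \(\varphi(1)=1\), the algebra~\(\RR\) consists of the bounded functions
  \(G\to\Comp(\hat\Hils)\) of vanishing variation, modulo those that vanish
  at infinity.  This is the stable Higson corona.  Emerson and
  Meyer~\cite{Emerson-Meyer} identify its reduced \(\K\)-theory with
  \(\KK^G_{*+1}(\C,\Cont_0(G))\).
\end{remark}

\section{Counterexamples at the bounding number}
\label{sec:counter}

In this section, \(Z=L\).  There is an unbounded family~\(\FF\) of~\(\bb\)
strictly increasing functions \(\N\to\N\setminus\{0\}\) in which any two
members agree only finitely often.  To get it, choose the functions
recursively, each eventually larger than all earlier ones and than the
next member of a given unbounded family.  We shall use the following
property.

\begin{itemize}
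\item[(\(**\))] For each infinite set \(S\subseteq\N\) and each
  \(h\colon\N\to\N\), some \(f\in\FF\) satisfies \(f(n)\ge h(n)\) for
  infinitely many \(n\in S\).
\end{itemize}
If this failed, then \(n\mapsto h(\min\{s\in S\mid s\ge n\})\) would
eventually dominate all of~\(\FF\).

We identify \(\KE(\C,\C)\) with \(\KK(\C,\C)=\Z\) by
Theorem~\ref{the:iso}.  The algebras in (a) and~(b) and the group in~(c)
will visibly have density character, respectively cardinality, at
most~\(\bb\).  Equality then follows from Theorem~\ref{the:iso}.

\begin{proof}[Proof of Theorem~\textup{\ref{the:sharp}(a)}]
  Let~\(\Omega\) be the set of finite words in the letters \(0\) and~\(1\),
  write \(\abs\omega\) for the length of a word, and let
  \(c_0=\Cont_0(\Omega)\).  Fix \(\Lambda\subseteq\{0,1\}^\N\) of
  cardinality~\(\aleph_1\).  For \(x\in\Lambda\), let~\(I_x\) be the set of
  non-empty initial segments of~\(x\).  Let~\(I'_x\) be the set of words
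  obtained from these by changing the last letter.  If \(x\) and~\(y\)
  first differ in the \(n\)th letter, then \(I_x\cap I'_y\) consists of a
  single word of length~\(n\).

  Put \(\kappa(s)\defeq\min(1,\max(0,s))\).  On \(L\times\Omega\), define
  \[
  z_k(t,\omega)\defeq\kappa(t-\abs\omega+1-k),\qquad
  y_f(t,\omega)\defeq\kappa\bigl(f(\abs\omega)\,z_2(t,\omega)\bigr)
  \]
  for \(0\le k\le3\) and \(f\in\FF\).  Then \(z_kz_{k+1}=z_{k+1}\).  Let
  \(\delta_\omega\), \(1_{I_x}\) and~\(1_{I'_x}\) be the characteristic
  functions, viewed as functions on \(L\times\Omega\).  Let~\(\Toep\) be the
  Toeplitz algebra, generated by the unilateral shift~\(v\) on \(\ell^2\N\).
  Put \(p\defeq1-vv^*\), and let \(\chi\colon\Toep\to\C\) be the character
  with \(\chi(v)=1\).  Let \(A\subseteq\Cont_b(L\times\Omega,\Toep)\) be
  generated by \(\Cont_0(L\times\Omega,\Toep)\) and the elements
  \[
  1,\quad\delta_\omega,\quad1_{I_x},\quad1_{I'_x},\quad y_f,\quad
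  \delta_\omega p,\quad z_1p\qquad
  (\omega\in\Omega,\ x\in\Lambda,\ f\in\FF).
  \]
  It is commutative modulo \(\Cont_0(L\times\Omega,\Toep)\), hence of
  type~I.  It contains \(\delta_\omega z_k\) because
  \(\delta_\omega(1-z_k)\) has compact support.  Let
  \(j(\delta_\omega)\defeq\delta_\omega p\).  For a class in \(\KK(A,c_0)\)
  or \(\KE(A,c_0)\), restriction to \(\C\delta_\omega p\) and evaluation
  at~\(\omega\) gives an integer~\(i_\omega\).  It depends only on the
  pull-back along~\(j\).

  First we construct a \(\KE\)-cycle with \(i_\omega=1\) for
  all~\(\omega\).  Let
  \begin{gather*}
    \Hilm\defeq\Cont_0(L\times\Omega,\ell^2\N\oplus(\ell^2\N)^\op),\\
    \varphi(a)\defeq\begin{pmatrix}a&0\\0&\chi(a)\end{pmatrix},\qquad
    F\defeq\begin{pmatrix}0&1-z_0p\\1-z_0p&0\end{pmatrix}.
  \end{gather*}
  Over a bounded subset of~\(L\), the function~\(z_0\) is non-zero for only
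  finitely many~\(\omega\).  So \(1-F^2\in\Pcomp\).  Up to sign, the entries
  of \([F,\varphi(a)]\) are the two products of \(1-z_0p\) and
  \(a-\chi(a)\).  They vanish for scalar functions and for~\(z_1p\), and
  they tend to zero for \(t\to\infty\), uniformly in~\(\omega\), for the
  other generators.  Thus \((\Hilm,F)\) is a \(\KE\)-cycle.  Since
  \(F\varphi(\delta_\omega p)\in\Null\), its restriction to
  \(\C\delta_\omega p\) is homotopic to the one with \(F=0\).  At~\(\omega\),
  the projection \(\varphi(\delta_\omega p)\) is constant and projects onto
  an even line.  So \(i_\omega=1\).

  Next we show that any Kasparov cycle for \((A,c_0)\) has \(i_\omega=0\)
  for some~\(\omega\).  Such a cycle is a family of Fredholm modules
  \((\Hils_\omega,\pi_\omega,F_\omega)\).  After the usual normalisations,
  \(\pi_\omega\) is unital, \(F_\omega=F_\omega^*\), and the compact
  operators \(F_\omega^2-1\) and \([F_\omega,\pi_\omega(a)]\) tend to zero in
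  norm for \(\abs\omega\to\infty\).  Passing to the sign of~\(F_\omega\), we
  may assume \(F_\omega^2=1\) for large~\(\abs\omega\).  Put
  \(\nu_\omega(a)\defeq\norm{[F_\omega,\pi_\omega(a)]}\) and
  \(\epsilon\defeq1/10\).  For contractions \(a,b\), we have
  \(\nu_\omega(ab)\le\nu_\omega(a)+\nu_\omega(b)\).

  Since~\(\Lambda\) is uncountable, there are~\(n_0\) and infinitely many
  \(x\in\Lambda\) with \(\nu_\omega(1_{I_x})<\epsilon\) and
  \(\nu_\omega(1_{I'_x})<\epsilon\) whenever \(\abs\omega\ge n_0\).  Among
  these~\(x\), there are pairs whose first difference occurs arbitrarily
  late.  Taking products \(1_{I_x}1_{I'_y}\) shows that
  \(\nu_\omega(\delta_\omega)<2\epsilon\) for infinitely many~\(\omega\).

  Let~\(q_\omega\) be the range projection of
  \(\pi_\omega(\delta_\omega z_2)\).  It is even, commutes with
  \(\pi_\omega(A)\), and is the strong limit of
  \(\pi_\omega(\kappa(k\delta_\omega z_2))\) for \(k\to\infty\).  The norm is
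  lower semicontinuous for strong limits.  So there is
  \(h\colon\N\to\N\) with
  \[
  \norm{[F_\omega,q_\omega]}\le
  \nu_\omega\bigl(\kappa(k\delta_\omega z_2)\bigr)+\epsilon
  \qquad\text{for all }k\ge h(\abs\omega).
  \]
  By~(\(**\)), there is \(f\in\FF\) such that infinitely many~\(\omega\)
  satisfy both \(\nu_\omega(\delta_\omega)<2\epsilon\) and
  \(f(\abs\omega)\ge h(\abs\omega)\).  Fix such a word, so long that
  \(F_\omega^2=1\), \(\nu_\omega(y_f)<\epsilon\) and
  \(\nu_\omega(z_1p)<\epsilon\).  We drop the subscript~\(\omega\) from
  \(F\), \(\pi\) and~\(q\).  Since
  \(\kappa(f(\abs\omega)\delta_\omega z_2)=\delta_\omega y_f\), we get
  \(\norm{[F,q]}<4\epsilon\).  Define projections
  \[
  r\defeq\pi(\delta_\omega)-q,\qquad P\defeq\pi(\delta_\omega p),\qquad
  P_1\defeq qP,\qquad P_2\defeq rP.
  \]
  Then \(P=P_1+P_2\), and \(P_1=q\pi(z_1p)\) because \(z_1z_2=z_2\).  Hence
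  \(\norm{[F,r]}<6\epsilon\) and \(\norm{[F,P_1]}<5\epsilon\).

  Any projection~\(e\) satisfies \((eFe)^2\ge(1-\norm{[F,e]}^2)e\).  So
  \(P_1FP_1\) and \(T\defeq rFr\) are invertible on the ranges of \(P_1\)
  and~\(r\).  The operator~\(T\) commutes with \(r\pi(A)\) modulo compact
  operators.  The function \(b\defeq\delta_\omega(1-z_3)\) has compact
  support and satisfies \(r\pi(b)=r\).  Thus \(V\defeq r\pi(bv)\) is an even
  isometry on the range of~\(r\) with \(r-VV^*=P_2\).  It follows that~\(T\)
  is a compact perturbation of \(VTV^*\oplus P_2FP_2\).  Both \(T\) and
  \(VTV^*\) are invertible on their domains, so the odd operator
  \(P_2FP_2\) is Fredholm of graded index zero.

  Finally, \(i_\omega\) is the graded index of \(PFP\), which is unitary
  modulo compact operators.  It differs from \(P_1FP_1\oplus P_2FP_2\) by
  an operator of norm at most \(\norm{[F,P_1]}<1\).  So the two have the
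  same index, and \(i_\omega=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:sharp}(b)}
  and~\textup{(c)}]
  Let~\(\Hils\) have the orthonormal basis consisting of vectors \(\eta_n\)
  and~\(\eta_{n,m}\) for \(n,m\in\N\).  For \(f\in\FF\), define
  \(V_f\eta_n\defeq\eta_{n,f(n)}\) and \(V_f\eta_{n,m}\defeq0\).  These
  partial isometries have the same source projection, their ranges are
  orthogonal to it, and \(V_f^*V_g\) has finite rank for \(f\neq g\).
  Let~\(A'\) be generated by \(1\), \(\Comp(\Hils)\) and all~\(V_f\).  Then
  \(A'/\Comp(\Hils)\) is the unitisation of an algebra of compact operators,
  so~\(A'\) is of type~I.  It contains the self-adjoint unitary~\(U_f\)
  that exchanges \(\eta_n\) and \(\eta_{n,f(n)}\) for all~\(n\) and fixes the
  other basis vectors.  For~(b), let~\(G\) be trivial and
  \[
  A\defeq\{(a,b)\in A'\oplus A'\mid a-b\in\Comp(\Hils)\}.
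  \]
  For~(c), let \(A\) be the unitisation of
  \(\Comp(\Hils)\oplus\Comp(\Hils)\), and let~\(G\) be the discrete group
  generated by the~\(U_f\), acting by conjugation on both summands.  In both
  cases, let \(p_n\) and~\(p_{n,m}\) be the projections onto \(\eta_n\)
  and~\(\eta_{n,m}\) in the first summand, and let \(p\defeq p_0\).  The
  operator that exchanges the summands of \(\Hils\oplus\Hils^\op\) is an
  equivariant Kasparov cycle with index~\(1\) on~\(p\).

  Let \((\Hilm,F)\) be a cycle for \(\KE^G(A,\C)\).  We may assume
  \(F=F^*\).  By Lemma~\ref{lem:cycles}, \((1-F^2)_+\varphi(1)\) is congruent
  modulo~\(\Null\) to some \(k\in\Pcomp\).  Modulo~\(\Null\), this~\(k\) is
  \(G\)-invariant and commutes with \(\varphi(A)\).  The projections~\(p_n\)
  are Murray--von Neumann equivalent in~\(A\).  Hence the norm of
  \(k\varphi(p_n)\) in \(\Bound(\Hilm)/\Null\),
  \[
  \lambda\defeq\limsup_{t\to\infty}\norm{k_t\varphi_t(p_n)},
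  \]
  does not depend on~\(n\).

  Assume \(\lambda>0\).  Choose \(t_n\ge n+1\) with
  \(\norm{k_{t_n}\varphi_{t_n}(p_n)}>\lambda/2\).  The operator~\(k_{t_n}\)
  on the Hilbert space~\(\Hilm_{t_n}\) is compact, and the projections
  \(\varphi_{t_n}(p_{n,m})\), \(m\in\N\), are orthogonal.  So there is
  \(h(n)\) with \(\norm{k_{t_n}\varphi_{t_n}(p_{n,m})}<\lambda/4\) for
  \(m\ge h(n)\).  Choose \(f\in\FF\) with \(f(n)\ge h(n)\) infinitely often.
  Let~\(u_t\) be \(\varphi_t(U_f,U_f)\) in case~(b), and the action
  of~\(U_f\) on~\(\Hilm_t\) in case~(c).  Then
  \(\varphi_t(p_n)=u_t\varphi_t(p_{n,f(n)})u_t\).  Thus
  \[
  \lambda/2<\norm{k_{t_n}\varphi_{t_n}(p_n)}
  \le\norm{[k_{t_n},u_{t_n}]}+\lambda/4
  \]
  for infinitely many~\(n\).  This contradicts \(\norm{[k_t,u_t]}\to0\).

  So \(\lambda=0\), that is, \((1-F^2)_+\varphi(p)\in\Null\).  After
  forgetting~\(G\) and restricting to~\(\C p\), we therefore have
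  \(F^2\ge1\) already in~\(\QQ_\Null\).  The sign of the restricted cycle
  then comes from an \(\Null\)-cycle.  Its class in \(\KE(\C,\C)\) vanishes
  by Lemma~\ref{lem:groups} and Proposition~\ref{pro:sign}.
\end{proof}

\end{document}
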